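\documentclass[10pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\rk}{rank}
\newcommand{\F}{\mathbb F}

\begin{document}

\title[Centralizers of involutions]{How small can the centralizer of an involution in a finite group be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1955, Brauer and Fowler bounded the order of a finite simple group in terms of the order of the centralizer of an involution. Guralnick and Robinson showed in 2020 that $|G:F(G)|<|C_G(t)|^4$ for every finite group $G$ and every involution $t\in G$, where $F(G)$ is the Fitting subgroup. They left open whether the exponent $4$ can be lowered. We prove that it can be replaced by $3$, which is optimal. Our method is to count square roots of the identity with weights that factor over cycles, using the character degree sum to bound the unweighted counts.

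As a byproduct, we show that the proportion of solutions of $x^2=1$ in $G$ is at most $|G:F(G)|^{-\beta}$, where $\beta=1-\log 26/\log 120$. This exponent is also optimal.
\end{abstract}

\maketitle

\section{Introduction}

A finite group in which some involution has a small centralizer cannot be far from nilpotent. The first result of this kind is due to Brauer and Fowler~\cite{BF}, who showed that only finitely many simple groups have a given involution centralizer. Their bound on the order of the group grows factorially.

For a finite group $G$, let $F(G)$ be its Fitting subgroup and $k(G)$ its number of conjugacy classes. Guralnick and Robinson~\cite{GR20} used the classification of finite simple groups to prove that $|G|<k(F(G))\,|C_G(t)|^4$, and hence that
\begin{equation}\label{eq:GR}
|G:F(G)|<|C_G(t)|^4
\end{equation}
for every involution $t\in G$. They showed that the exponent $3$ suffices when $G$ is almost simple, and that in any group of even order it suffices for \emph{some} involution. Whether the exponent $4$ can be improved in general is left open in their paper, and we know of no later improvement. Our main result determines the best exponent in \eqref{eq:GR}.

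\begin{theorem}\label{thm:main}
For every finite group $G$ and every involution $t\in G$, we have
\[
|G:F(G)|<|C_G(t)|^3.
\]
Moreover, $|G:F(G)|\le |C_G(\tau)|^3$ for every automorphism $\tau$ of $G$ with $\tau^2=1$.
\end{theorem}

For $q\ge4$ a power of $2$, the simple group $\mathrm{SL}_2(q)$ has order $q^3-q$ and its involution centralizers have order $q$. Thus neither the exponent nor the multiplicative constant can be lowered. We do not address the finer version with $k(F(G))$ in place of $|F(G)|$.

Let $\Gamma_e(G)$ be the sum of the irreducible character degrees of $G$. By the Frobenius--Schur theorem, it bounds the number of square roots of the identity. Since $\Gamma_e(G)^2\le k(G)|G|$ and $k(G)\le |G|\,|G:F(G)|^{-1/2}$ by \cite{GR06}, these square roots form a proportion at most $|G:F(G)|^{-1/4}$ of $G$. This is the source of the exponent in \eqref{eq:GR}. Our second result gives the sharp bound. Throughout, we put
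\[
\beta=1-\frac{\log 26}{\log 120}=0.3194\ldots,\qquad \kappa=\frac{26}{120^{2/3}}=1.0686\ldots.
\]

\begin{theorem}\label{thm:count}
Let $\tau$ be an automorphism of a finite group $G$ with $\tau^2=1$. The proportion of $x\in G$ with $x\tau(x)=1$ is at most $|G:F(G)|^{-\beta}$. If $G$ has no components, and in particular if $G$ is solvable, it is at most $|G:F(G)|^{-1/3}$.
\end{theorem}

Equality holds in the first bound when $\tau=1$ and $G$ is a direct power of $S_5$. Since $\beta<1/3$, Theorem~\ref{thm:main} cannot be obtained by counting all the involutions together.

Our starting point is the approach of Ayyer, Dey and Paul~\cite{ADP} to character table sums. They read column sums as numbers of square roots, or of twisted square roots, and split these counts into factors indexed by cycles. We apply this to an arbitrary group permuting a set of blocks. A square root of the identity fixes some blocks and interchanges the others in pairs, and its weighted count splits accordingly. Each interchanged pair gains a constant factor, and these gains pay for the group permuting the blocks. For the full symmetric group, the sum that arises is their polynomial $o_r(n)$, evaluated at $r=8^{-1/2}$. The reduction to primitive groups follows the pattern used for class numbers in \cite{LP,Mar}. Our results depend on the classification of finite simple groups.

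The article is organized as follows. Section~\ref{sec:general} contains the counting lemmas for general groups. We treat permutation groups in Section~\ref{sec:sym}, almost simple groups and their products in Section~\ref{sec:simple}, and completely reducible linear groups in Section~\ref{sec:linear}. Theorems~\ref{thm:main} and~\ref{thm:count} are deduced in Section~\ref{sec:proof}. Data for small simple groups are in Appendix~\ref{sec:data}.

\section{Square roots in finite groups}\label{sec:general}

All groups are finite. By a \emph{coset of $B$} we mean a set $T=tB$, where $t$ lies in a group containing $B$ and normalizes $B$. We write
\[
I(T)=\{s\in T\mid s^2=1\},\qquad i(T)=|I(T)|.
\]
Our estimates are vacuous when $I(T)$ is empty. We therefore always choose $t$ with $t^2=1$, and let $M$ denote the group $B\cup T$.

\begin{theorem}[Kawanaka--Matsuyama~\cite{KM}]\label{thm:KM}
Let $\tau$ be an automorphism of $B$ with $\tau^2=1$. There are numbers $\epsilon_\tau(\chi)\in\{0,\pm1\}$ such that, for all $g\in B$,
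\[
|\{x\in B\mid x\tau(x)=g\}|=\sum_{\chi\in\mathrm{Irr}(B)}\epsilon_\tau(\chi)\chi(g).
\]
\end{theorem}

\begin{corollary}\label{cor:FS}
For a coset $T$ of $B$, we have
\[
i(T)\le\Gamma_e(B)\le\sqrt{k(B)|B|}\qquad\text{and}\qquad i(T)\le k(B)^{1/3}|B|^{2/3}.
\]
\end{corollary}

\begin{proof}
Take $g=1$, let $\tau$ be conjugation by $t$, and use the Cauchy--Schwarz inequality. For the last bound, multiply $i(T)^2\le k(B)|B|$ by $i(T)\le|B|$.
\end{proof}

\begin{lemma}\label{lem:layers}
Let $T$ be a coset of $B$.
\begin{enumerate}
\item If $N\le B$ is normal in $M$, then $i(T)\le i(T/N)\max_{s\in I(T)}i(sN)$.
\item Suppose $M$ acts on sets $\Omega_1,\dots,\Omega_r$, and $B$ is faithful on their union. Let $B_j$ be the group induced on $\Omega_j$ by the kernel of $B$ on $\Omega_1,\dots,\Omega_{j-1}$. Then $|B|=\prod_j|B_j|$, and for nonnegative functions $w_j$ we have
\[
\sum_{s\in I(T)}\prod_j w_j(s|_{\Omega_j})\le\prod_j\max_{T_j}\sum_{s\in I(T_j)}w_j(s),
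\]
where $T_j$ runs over the cosets of $B_j$ contained in $T|_{\Omega_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), sort the elements of $I(T)$ by their images modulo $N$. For (2), once the restrictions of $s$ to $\Omega_1,\dots,\Omega_{j-1}$ are fixed, its restriction to $\Omega_j$ lies in a single coset of $B_j$. Now sum over $j=r,r-1,\dots,1$ in turn.
\end{proof}

We will often use the following special case. Suppose $M$ permutes a set of \emph{blocks}, which may be subsets, direct summands or direct factors. Let $B_0$ be the kernel of $B$ on this set, and let $\bar s$ be the permutation of the blocks induced by $s\in I(T)$. To \emph{split $sB_0$ over cycles} means to apply Lemma~\ref{lem:layers}(2) to the coset $sB_0$, with one set $\Omega_j$ for each cycle of $\bar s$. This set is either a fixed block, or the union, sum or product of two interchanged blocks.

\section{Symmetric groups}\label{sec:sym}

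For $s\in I(S_n)$, let $c(s)$ be its number of $2$-cycles. Let $p(n)$ be the number of partitions of $n$. We need the following known results.

\begin{theorem}\label{thm:perm-facts}
\leavevmode
\begin{enumerate}
\item \textup{(Liebeck--Pyber~\cite{LP})} A subgroup of $S_n$ has at most $2^{n-1}$ conjugacy classes.
\item \textup{(Mar\'oti~\cite{Mar})} A normal subgroup of a primitive subgroup of $S_n$ has at most $p(n)$ conjugacy classes.
\item \textup{(Liebeck--Saxl~\cite[Theorem 2]{LS})} Let $M\le S_n$ be primitive. Either every nonidentity element of $M$ moves at least $n/3$ points, or $A_a^r\le M\le S_a\wr S_r$ with $a\ge5$, acting on $r$-tuples of $\ell$-subsets of an $a$-set.
\item \textup{(Jordan, see \cite[\S3.3]{DM})} A primitive subgroup of $S_n$ not containing $A_n$ has no transposition. If $n\ge9$, it has no double transposition.
\end{enumerate}
\end{theorem}

By (1) and the inequality $k(G)\le k(N)k(G/N)$ of \cite{Gal}, a subgroup of $S_b\times S_b$ has at most $4^{b-1}$ conjugacy classes.

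\begin{proposition}\label{prop:perm}
Let $\lambda=8^{-1/2}$, and let $T\subseteq S_n$ be a coset of $K\le S_n$. Then
\[
\sum_{s\in I(T)}\lambda^{c(s)}\le|K|^{1/2}.
\]
\end{proposition}

\begin{proof}
We use induction on $n$. The case $K=1$ is clear. If $M=K\cup T$ is intransitive, apply Lemma~\ref{lem:layers}(2) to its orbits.

Suppose $M$ is transitive with blocks of size $b$, where $1<b<n$. Let $K_0$ be the kernel of $K$ on the blocks, and split $sK_0$ over cycles. A fixed block contributes at most $|B_j|^{1/2}$, by induction. On an interchanged pair, each element of $I(T_j)$ has $b$ two-cycles. By Corollary~\ref{cor:FS}, the pair contributes at most $\lambda^b2^{b-1}|B_j|^{1/2}\le\lambda|B_j|^{1/2}$. Hence $sK_0$ contributes at most $\lambda^{c(\bar s)}|K_0|^{1/2}$. The induction hypothesis for $K/K_0$ finishes this case.

Next suppose $M\ge A_n$, so that $K\ge A_n$. The sum over all of $I(S_n)$ is
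\[
o_\lambda(n)=\sum_j\binom n{2j}(2j-1)!!\,\lambda^j,
\]
which satisfies $o_\lambda(n)=o_\lambda(n-1)+\lambda(n-1)o_\lambda(n-2)$. Its values for $n=2,\dots,6$ are less than $1.36$, $2.07$, $3.5$, $6.5$ and $12.6$. So $o_\lambda(n)\le\sqrt{n!}$ for $n\le4$, and $o_\lambda(n)\le\sqrt{n!/2}$ for $n=5,6$. The latter bound persists for $n\ge7$ because $n^{-1/2}+\lambda<1$. The cosets of $A_3$ give the sums $1$ and $3\lambda$, and those of $A_4$ give $1+3\lambda^2$ and $6\lambda$. These also satisfy the bound.

Finally, suppose $M$ is primitive and does not contain $A_n$. We may assume that $M$ has an involution. Let $c\ge2$ be the least number of $2$-cycles in an involution of $M$, and put $x=8^{c/2}$. We claim that
\begin{equation}\label{eq:claim}
k(K)\le(x-2)^2.
\end{equation}
Granting this, let $y=|K|^{1/2}$. Our sum is at most $1+(i(T)-1)/x$. If $y\le x-1$, this is at most $1+(y^2-1)/x\le y$. Otherwise $y>x/2$, and Corollary~\ref{cor:FS} bounds it by $1+(x-2)y/x\le y$.

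To prove \eqref{eq:claim}, consider the alternatives in Theorem~\ref{thm:perm-facts}(3). In the first, $n\le6c$ and $k(K)\le p(n)$. If $c=2$, then $n\le8$ and $p(8)=22$. For $3\le c\le9$, the values of $p(6c)$ are
\[
385,\ 1575,\ 5604,\ 17977,\ 53174,\ 147273,\ 386155.
\]
Each of these is at most $(x-2)^2$. For $c\ge10$, the classical bound $p(n)<e^{\pi\sqrt{2n/3}}$ gives $\sqrt{p(6c)}<e^{\pi\sqrt c}<x-2$.

In the second alternative we may take $\ell\le a/2$, and $(\ell,r)\ne(1,1)$. If $r=1$, an involution moves at least $2\binom{a-2}{\ell-1}$ subsets, so $c\ge a-2$. If $r\ge2$, an involution either interchanges two coordinates or acts nontrivially in a coordinate that it fixes. Either way, it moves at least $2a^{r-1}$ points. In both cases $ar\le2c$. Since $K$ embeds in $S_{ar}$, we get $k(K)\le4^c\le(x-2)^2$.
\end{proof}

H\"older's inequality, together with $i(T)\le|K|$, gives the following.

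\begin{corollary}\label{cor:perm}
In the setting of Proposition~\ref{prop:perm}, we have $\sum_{s\in I(T)}2^{-c(s)}\le|K|^{2/3}$.
\end{corollary}

\section{Simple groups}\label{sec:simple}

\subsection{Almost simple groups}

Let $S$ be a nonabelian simple group, let $S\le X\le\Aut(S)$, and let $T\subseteq\Aut(S)$ be a coset of $X$. We write $L_n(q)=\mathrm{PSL}_n(q)$ and $U_n(q)=\mathrm{PSU}_n(q)$.

\begin{lemma}\label{lem:generic}
If $S$ is not isomorphic to any $L_2(q)$, then $i(T)<|X|^{2/3}$.
\end{lemma}

\begin{proof}
Let $\rho$ be the maximum of $i(T')^3/|Y|^2$ over all $Y\le\Out(S)$ and all cosets $T'\subseteq\Out(S)$ of $Y$. Clearly $\rho\le i(\Out(S))$. By Lemma~\ref{lem:layers}(1) and Corollary~\ref{cor:FS}, we have $i(T)\le i(T/S)\Gamma_e(S)$. So it suffices to verify one of
\begin{equation}\label{eq:tests}
\rho\,\Gamma_e(S)^3<|S|^2,\qquad \rho^2k(S)^3<|S|.
\end{equation}
The condition $i(\Aut(S))^3<|S|^2$ is also sufficient. The groups in Appendix~\ref{sec:data} satisfy one of the inequalities \eqref{eq:tests}. We consider the others.

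For $A_n$ with $n\ge9$, put $i_n=i(S_n)$. The inequality $i_n<(n!/2)^{2/3}$ holds for $i_9=2620$ and $i_{10}=9496$. It follows for larger $n$ from $i_n=i_{n-1}+(n-1)i_{n-2}$, since $1+(n-1)^{1/3}<n^{2/3}$.

A sporadic group has $\rho\le2$ and $k(S)\le194$. Those not in the appendix have order greater than $4\cdot194^3$.

For the simple groups ${}^2B_2(q)$, ${}^2G_2(q)$ and ${}^2F_4(q)$, the order of $\Out(S)$ is odd, so $\rho=1$. Their class numbers are $q+3$, $q+8$ and $q^2+4q+17$ respectively (see \cite{FG}), and $k(S)^3<|S|$.

Let $S$ be $L_3(q)$ or $U_3(q)$, with $q=p^f\ge3$, and let $\delta\in\{1,3\}$ be the order of the centre of the corresponding special linear or unitary group. Then $|\Out(S)|=2\delta f$ and $k(S)\le(q^2+q+12)/\delta$ by \cite{SF}. So the second inequality in \eqref{eq:tests} follows from
\[
4f^2(q^2+q+12)^3<q^3(q^2-1)(q^3-1).
\]
This holds for $q=5,7$ and $q\ge9$. The cases $q=3,4,8$ are in the appendix.

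Now let $S$ be any other group of Lie type over $\F_q$. Let $r$ be the rank of the ambient algebraic group and $\nu$ its number of positive roots. Let $\delta$ be the order of the centre of the simply connected finite group. Lawther, Liebeck and Seitz~\cite[Proposition 1.3]{LLS} showed that $\Aut(S)$ has fewer than $2(q+1)q^{\nu+r-1}$ involutions. The order formulas give
\[
|S|>\frac{q^{2\nu+r}}{\delta}\Bigl(1-\frac1{q(q-1)}\Bigr).
\]
Hence $i(\Aut(S))^3<|S|^2$ provided that
\begin{equation}\label{eq:Lie}
q^{\nu-r}\ge b_q\delta^2,\qquad\text{where } b_q=8\Bigl(1+\frac1q\Bigr)^3\Bigl(1-\frac1{q(q-1)}\Bigr)^{-2}.
\end{equation}
The sequence $b_q$ decreases, with $b_2=108$, $b_3<28$, $b_4<19$, $b_5<16$ and $b_7<13$. The ambient types are as follows.
\begin{itemize}
\item In type $B_2$ we have $\nu-r=2$ and $\delta\le2$, so \eqref{eq:Lie} holds for $q\ge8$.
\item In type $A_3$ we have $\nu-r=3$. It holds for $q\ge4$, except for $L_4(5)$.
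\item In type $G_2$ we have $\nu-r=4$ and $\delta=1$, so it holds for $q\ge3$.
\item In all other types $\nu-r\ge6$ and $\delta\le q+1$, so it holds for $q\ge3$. For $q=2$ it holds in type $D_4$, where $\nu-r=8$ and $\delta=1$, and whenever $\nu-r\ge10$. This leaves $L_5(2)$, $U_5(2)$ and $\mathrm{PSp}_6(2)$.
\end{itemize}
Up to isomorphism, every remaining simple group is in the appendix or is some $L_2(q)$.
\end{proof}

\begin{proposition}\label{prop:almost}
For every $S$, the following hold.
\begin{enumerate}
\item $i(T)\le\kappa|X|^{2/3}$ and $i(T)\le|X|^{1-\beta}$.
\item $\sum_C|C\cap I(T)|^{3/2}<|X|$, where $C$ runs over the conjugacy classes of $\Aut(S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:generic}, we may take $S=L_2(q)$. Since $L_2(4)\cong L_2(5)$, we may assume that $q\ge5$. The group $\Out(S)$ is abelian, and each coset of $S$ contains at most one $\Aut(S)$-class of involutions. For even $q$ there is an inner class, of size $q^2-1$. For odd $q$ there are an inner and a diagonal class, of sizes $q(q\pm1)/2$. When $q$ is a square there is also a class of field automorphisms, of size $\sqrt q(q+1)\le q(q-1)/2$. Let $u$ be the largest of these sizes.

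For even $q$ we have $|S|=qu$, and $u(q-\sqrt u)>u/(2q)>1$. For odd $q$ we have $|S|=(q-1)u$, and $u(q-1-\sqrt u)\ge15(4-\sqrt{15})>1$. In both cases $1+u^{3/2}<|S|$. Summing over the cosets of $S$ in $T$ proves (2).

If $I(T)$ meets only one coset of $S$, then $i(T)\le u+1<1.05|S|^{2/3}$. If $q$ is even and it meets two, then $|X|\ge2|S|$ and $i(T)\le\frac32q^2<|X|^{2/3}$. Let $q$ be odd, and note that $q^2+1\le\kappa(q^3-q)^{2/3}$, with equality at $q=5$. If $I(T)$ meets two cosets, then $i(T)\le q^2+1$ and $|X|\ge q^3-q$. If it meets three, then $i(T)\le\frac32(q^2+1)$ and $|X|\ge2(q^3-q)$. As $\frac32<2^{2/3}$, the first bound in (1) follows.

That bound implies the second when $|X|\ge120$. Otherwise $X=A_5$, and $i(T)\le16<60^{1-\beta}$.
\end{proof}

\subsection{Products of simple groups}

\begin{proposition}\label{prop:semi}
Let $E$ be a direct product of $m\ge1$ nonabelian simple groups. Let $E\le B\le\Aut(E)$, and let $T\subseteq\Aut(E)$ be a coset of $B$.
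\begin{enumerate}
\item We have $i(T)\le\kappa^m|B|^{2/3}$ and $i(T)\le|B|^{1-\beta}$.
\item For $t\in I(T)$, the set $t^B$ of $B$-conjugates of $t$ satisfies $|t^B|<|B|^{2/3}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the simple factors as blocks, let $K=B/B_0$, and split each coset $sB_0$ over cycles. Each $B_j$ contains the inner automorphisms of $\Omega_j$. So Proposition~\ref{prop:almost} applies to the fixed blocks.

Suppose $\Omega_j=S\times S'$ is an interchanged pair, and let $X$ be the group induced by $B_j$ on $S$. An element of $I(T_j)$ is determined by its restriction to $S$, so $i(T_j)\le|X|$. Also $|B_j|\ge|X||S|$. Since $|\Out(S)|\le|S|/30$ by \cite[Lemma 2.2]{Qui}, we have $|X|<|S|^2/8$. Therefore
\begin{equation}\label{eq:swap}
i(T_j)^3<|B_j|^2/8.
\end{equation}
It follows that $i(sB_0)$ is at most both $2^{-c(\bar s)}\kappa^m|B_0|^{2/3}$ and $2^{-c(\bar s)}|B_0|^{1-\beta}$. Summing over $\bar s$ with Corollary~\ref{cor:perm} proves (1).

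For (2), define the \emph{pattern} of $s\in I(T)$ to be $\bar s$ together with the $\Aut(S)$-class of $s|_S$ for each fixed block $S$. Conjugation by $B_0$ preserves patterns. Hence at most $|K|$ patterns occur in $t^B$.

For each $\bar s$, fix an ordering of its cycles, and put $s_j=s|_{\Omega_j}$. For an interchanged pair, let $n_j(s)=i(s_jB_j)$. For a fixed block $S$, let $n_j(s)$ be the number of elements of $s_jB_j$ that are $\Aut(S)$-conjugate to $s_j$. Put $n(s)=\prod_jn_j(s)$.

By Lemma~\ref{lem:layers}(2), the sum of $n(s)^{-1}$ over all $s$ with a given pattern is at most $1$. By the same lemma, Proposition~\ref{prop:almost}(2) and \eqref{eq:swap}, the sum of $n(s)^{1/2}$ over all $s$ with a given $\bar s$ is less than $\lambda^{c(\bar s)}|B_0|$. H\"older's inequality and Proposition~\ref{prop:perm} now give
\[
|t^B|\le\Bigl(\sum_{s\in t^B}n(s)^{-1}\Bigr)^{1/3}\Bigl(\sum_{s\in t^B}n(s)^{1/2}\Bigr)^{2/3}
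<|K|^{1/3}\bigl(|B_0||K|^{1/2}\bigr)^{2/3}=|B|^{2/3}.\qedhere
\]
\end{proof}

\section{Linear groups}\label{sec:linear}

Let $V$ be a finite abelian group whose Sylow subgroups are elementary abelian, written additively. For $s\in I(\Aut(V))$ and $T\subseteq\Aut(V)$, put
\[
\mu(s,V)=|(1+s)V|,\qquad \Sigma(T)=\sum_{s\in I(T)}\frac1{\mu(s,V)}.
\]
If $W\le V$ is $s$-invariant, then
\begin{equation}\label{eq:super}
\mu(s,V)\ge\mu(s,W)\,\mu(s,V/W).
\end{equation}
The reason for this weight is as follows. If $V$ is a normal subgroup of some group and $s$ is an element of that group with $s^2=1$, then $i(sV)=|\ker(1+s)|=|V|/\mu(s,V)$.

\begin{theorem}\label{thm:linear}
Let $B\le\Aut(V)$ be completely reducible, and let $T\subseteq\Aut(V)$ be a coset of $B$.
\begin{enumerate}
\item We have $\Sigma(T)\le|B|^{2/3}$.
\item Suppose $V=U\oplus U'\ne0$, where $B$ preserves $U$ and $U'$, and the elements of $T$ interchange them. Then $\Sigma(T)\le\frac12|B|^{2/3}$.
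\end{enumerate}
\end{theorem}

We prove this by induction, together with its consequence for abstract groups.

\subsection{From linear groups to arbitrary groups}

Recall that a \emph{component} of a group $N$ is a subnormal quasisimple subgroup, and that $E(N)$ is the product of the components. Distinct components commute with each other and with $F(N)$. The group $F(N)E(N)$ contains its centralizer in $N$.

\begin{proposition}\label{prop:abstract}
Let $N$ be a group with $m$ components, and let $T$ be a coset of $N$. Put $F=F(N)$ and $D=C_N(E(N))$. Suppose Theorem~\ref{thm:linear} holds for all groups of order less than $|N|$. Then
\begin{enumerate}
\item $i(sD)\le|D|^{2/3}|F|^{1/3}$ for all $s\in I(T)$, and
\item $i(T)\le\kappa^m|N|^{2/3}|F|^{1/3}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $F\le D$ and $C_D(F)\le F$. If $F=1$, then $D=1$ and (1) is clear. Otherwise, let $V$ be the direct sum of the factors below $F$ in a chief series of $M=N\cup T$ passing through $F$. By Clifford's theorem, $D$ is completely reducible on $V$.

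The kernel $L$ of $D$ on $V$ contains $F$, and $F$ lies in the hypercentre of $L$. The group $L/C_L(F)$ stabilizes a normal series of $F$, so it is nilpotent. Since $C_L(F)\le F$, the group $L$ is nilpotent. Hence $L=F$.

Repeated use of Lemma~\ref{lem:layers}(1) along the chief series gives $i(s'F)\le|F|/\mu(s',V)$ for $s'\in I(M)$. Applying Theorem~\ref{thm:linear} to $D/F$, we obtain $i(sD)\le|F|\,|D/F|^{2/3}$. This is (1).

By the three subgroups lemma, $D$ is also the centralizer in $N$ of $\bar E=E(N)/Z(E(N))$. So $T/D$ is identified with a coset of $N/D$ in $\Aut(\bar E)$. Now (2) follows from (1), Lemma~\ref{lem:layers}(1) and Proposition~\ref{prop:semi}(1).
\end{proof}

\subsection{Primitive groups}

Let $U$ be a nonzero $\F_p$-space, and let $X\le\Aut(U)$ be irreducible and primitive. By Clifford's theorem, every normal subgroup of $X$ acts homogeneously. A maximal abelian normal subgroup $A$ therefore spans a field $\F_q$, with $q=p^f$. The group $X$ acts semilinearly on $U=\F_q^d$. Its subgroup of linear elements is $X_0=C_X(A)$, and $|X:X_0|$ divides $f$. Put
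\[
P=F(X_0),\qquad h=|P:A|^{1/2},
\]
and let $m$ be the number of components of $X_0$. The next lemma is standard; compare \cite[Chapter I]{MW}.

\begin{lemma}\label{lem:primitive}
\leavevmode
\begin{enumerate}
\item We have $C_{X_0}(PE(X_0))=A$. If $q=2$, then $P=1$.
\item If $1\ne x\in P$, then $\rk(x-1)\ge d/2$.
\item A nonzero $\F_q$-subspace that is invariant under $P$ and under $r$ of the components has dimension at least $h2^r$. In particular, $h2^m\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}
By maximality of $A$, both $P$ and $PE(X_0)$ have centre $A$. If $q=2$, then $A=1$ and so $P=1$. This proves (1).

If $P$ had class $c\ge3$, then $A\gamma_{c-1}(P)$ would be an abelian normal subgroup of $X$ larger than $A$. Hence $P'\le A$. So each $x\in P\setminus A$ is conjugate to $zx$ for some scalar $z\ne1$, and its fixed space has dimension at most $d/2$. This proves (2), which is clear for $x\in A$.

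Since $O_p(X)=1$, the order of $P$ is prime to $p$. By the previous paragraph, the Brauer character of each irreducible constituent of $P$ over $\overline{\F}_q$ vanishes outside $A$. So each such constituent has dimension $h$. As $E(X_0)$ is faithful and homogeneous, no component fixes a nonzero vector. Over $\overline{\F}_q$, an irreducible submodule of the subspace in (3) is thus a tensor product of one factor of dimension $h$ and $r$ factors of dimension at least $2$.
\end{proof}

\begin{lemma}\label{lem:support}
Let $s\in I(X_0)$ be nonscalar, and let $j=\min\{\rk(1+s),\rk(1-s)\}$. Then $\kappa^mh^{2/3}\le(4j)^{2/3}$. If $q=2$, then $\kappa^m\le\kappa^3j^{2/3}$.
\end{lemma}

\begin{proof}
For $x\in X_0$, the commutator $g=[s,x]$ is a product of two conjugates of $s$, and also of two conjugates of $-s$. Hence $\rk(g-1)\le2j$. If $s$ does not centralize $P$, we may choose $1\ne g\in P$. Lemma~\ref{lem:primitive} then gives $h2^m\le d\le4j$. This suffices, because $\kappa<2^{2/3}$.

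Suppose $s$ centralizes $P$, as it must when $q=2$. The images of $1\pm s$ are $P$-invariant, so $h\le j$. Also $s$ fails to centralize some component $E_1$, so we may choose $1\ne g\in E_1E_1^s$. If $m\ge3$, the image of $g-1$ is invariant under $P$ and at least $m-2$ components, and therefore $h2^{m-3}\le j$. For every $m$, we conclude that $\kappa^mh^{2/3}\le\kappa^3j^{2/3}<(4j)^{2/3}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}

We use induction on $|B|$ and then on $|V|$, proving (2) before (1). Thus Proposition~\ref{prop:abstract} is available whenever $|N|\le|B|$. The groups $B_j$ that arise below are completely reducible by Clifford's theorem.

\begin{proof}[Proof of \textup{(2)}]
Here $U'=tU$, and $\mu(s,V)=|U|$ for all $s\in I(T)$. Let $X$ be the group induced by $B$ on $U$. If $U=U_1\oplus U_2$ with both summands nonzero and $B$-invariant, apply Lemma~\ref{lem:layers}(2) and induction to the modules $U_j\oplus tU_j$.

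Suppose $X$ is irreducible and permutes the summands of $U=U_1\oplus\dots\oplus U_b$, with $b\ge2$. Take the $2b$ subspaces $U_j$ and $tU_j$ as blocks, and put $K=B/B_0\le S_b\times S_b$. Each $\bar s$ has $b$ two-cycles. Splitting over cycles gives $\Sigma(sB_0)\le2^{-b}|B_0|^{2/3}$. By Corollary~\ref{cor:FS}, there are at most $4^{(b-1)/3}|K|^{2/3}$ choices of $\bar s$. The result follows, since $4^{(b-1)/3}2^{-b}\le\frac12$.

Now let $X$ be primitive, and use the notation of the previous subsection. Identifying $U'$ with $U$ by $t$ embeds $M$ in $X\wr C_2$. Put $B_0=B\cap(X_0\times X_0)$ and $Z=B\cap(A\times A)$. Both subgroups are normal in $M$, and $Z$ is central in $B_0$.

The group $M/B_0$ embeds in $(X/X_0)\wr C_2$, where at most $f$ involutions lie outside the base group. For $s\in I(T)$, an element of $I(sZ)$ is determined by its restriction to $U$, so $i(sZ)\le q-1$. Combining these facts with the trivial bounds gives
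\[
i(T/B_0)\le f^{1/3}|B:B_0|^{2/3},\qquad i(sZ)\le(q-1)^{1/3}|Z|^{2/3}.
\]

Both projections of $B_0$ are normal in $X$. Hence $F(B_0)\le P\times P$. Each component of $B_0$ projects onto a component of $X_0$ in some coordinate, and distinct components cannot have the same nontrivial image. So $N=B_0/Z$ has at most $2m$ components, and $|F(N)|\le h^4$. By Proposition~\ref{prop:abstract}(2) and Lemma~\ref{lem:layers}(1),
\[
i(T)\le\bigl(f(q-1)\bigr)^{1/3}\kappa^{2m}h^{4/3}|B|^{2/3}.
\]
We have $8f(q-1)\le q^3$ for every prime power $q$. If $q\ge3$, then $\kappa^{2m}h^{4/3}\le d^{4/3}\le q^{d-1}$. If $q=2$, then $h=1$ and $\kappa^{2m}\le2^m\le d\le q^{d-1}$. Thus $i(T)\le\frac12q^d|B|^{2/3}$, as required.
\end{proof}

\begin{proof}[Proof of \textup{(1)}]
We may assume $V\ne0$. Suppose $M$ has a proper nonzero submodule $W$. Since $B$ is completely reducible, it is faithful on $W\oplus V/W$. The result follows from \eqref{eq:super}, Lemma~\ref{lem:layers}(2) and induction.

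Suppose $M$ is irreducible and imprimitive. Split over cycles, using induction on the fixed blocks and part (2) on the interchanged pairs. This gives $\Sigma(sB_0)\le2^{-c(\bar s)}|B_0|^{2/3}$, and Corollary~\ref{cor:perm} completes the case.

If $|V|=4$, then $i(T)\le\min\{|B|,4\}$ and $\Sigma(T)\le(1+i(T))/2\le i(T)^{2/3}$. So assume that $M$ is primitive and $|V|\ne4$. Use the notation of the previous subsection with $X=M$. Put $B_0=B\cap X_0$ and $Z=B\cap A$.

Let $T_0$ be the set of linear elements of $T$, and let $T_1$ be the set of those inducing a field automorphism of order $2$. Each is empty or a coset of $B_0$, and together they contain $I(T)$. If both are nonempty, then $|B|\ge2|B_0|$. Since $1.58<2^{2/3}$, it suffices to show that
\begin{equation}\label{eq:two}
\Sigma(T_1)\le0.58\,|B_0|^{2/3}\qquad\text{and}\qquad\Sigma(T_0)\le|B_0|^{2/3}.
\end{equation}
The group $N=B_0/Z$ has at most $m$ components, and $|F(N)|\le h^2$. So Proposition~\ref{prop:abstract}(2) gives
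\begin{equation}\label{eq:modZ}
i(T_\varepsilon/Z)\le\kappa^mh^{2/3}|B_0:Z|^{2/3},\qquad\varepsilon=0,1.
\end{equation}

Let $s\in I(T_1)$. By Galois descent, $\mu(s,V)=q^{d/2}$. For $z\in Z$ we have $(sz)^2=z^{\sqrt q+1}$, so $i(sZ)\le(\sqrt q+1)^{1/3}|Z|^{2/3}$. By \eqref{eq:modZ} and Lemma~\ref{lem:primitive}(3),
\[
\Sigma(T_1)\le d^{2/3}(\sqrt q+1)^{1/3}q^{-d/2}|B_0|^{2/3}.
\]
The coefficient decreases in both $d$ and $q$, and it is less than $0.58$ at $(q,d)=(4,2)$ and $(9,1)$. This proves the first half of \eqref{eq:two}.

Every $s\in I(T_0)$ other than $-1$ has $\mu(s,V)\ge q$. If $q\ge3$ and $|B_0|\le20$, it follows that
\[
\Sigma(T_0)\le1+(|B_0|-1)/3\le|B_0|^{2/3}.
\]
If $q=2$ and $|B_0|\le20$, then $m=0$ and $P=1$, so $M=1$. We may therefore assume $|B_0|\ge21$. If $d=1$, then $\Sigma(T_0)\le2$ and we are done. So let $d\ge2$. The scalars $\pm1$ then contribute at most $10/9$.

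Consider a coset $sZ$ with $s\in I(T_0)$ nonscalar, and define $j$ as in Lemma~\ref{lem:support}. We claim that
\begin{equation}\label{eq:coset}
\kappa^mh^{2/3}\,\Sigma(sZ)\le0.84\,|Z|^{2/3}.
\end{equation}
If $|Z|$ is odd, then $I(sZ)=\{s\}$ and $\Sigma(sZ)\le q^{-j}$. If $|Z|$ is even, then $q$ is odd, $I(sZ)=\{\pm s\}$, and $\Sigma(sZ)=q^{-j}+q^{j-d}$. When $j<d/2$, this is at most $\frac43q^{-j}$. Hence $\Sigma(sZ)\le q^{-j}|Z|^{2/3}$, unless $|Z|$ is even and $j=d/2$. Apart from that case, Lemma~\ref{lem:support} yields \eqref{eq:coset}, because
\[
(4j)^{2/3}3^{-j}<0.84\qquad\text{and}\qquad\kappa^3j^{2/3}2^{-j}<0.84\qquad\text{for all }j\ge1.
\]
In the remaining case $\kappa^mh^{2/3}\le d^{2/3}=(2j)^{2/3}$ and $\Sigma(sZ)\le2^{1/3}q^{-j}|Z|^{2/3}$. Then \eqref{eq:coset} follows from $2j^{2/3}3^{-j}\le2/3$.

By \eqref{eq:modZ} and \eqref{eq:coset}, we have $\Sigma(T_0)\le10/9+0.84\,|B_0|^{2/3}$. This is at most $|B_0|^{2/3}$ because $|B_0|\ge21$.
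\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:count}}\label{sec:proof}

Proposition~\ref{prop:abstract} now holds unconditionally. Put $F=F(G)$ and $D=C_G(E(G))$. Given an automorphism $\tau$, let $T=tG$ in $G\rtimes\langle t\rangle$, where $t$ has order $2$ and acts as $\tau$. Given an involution $t\in G$, let $T=G$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each fibre of the map from $t^G$ to $T/D$ lies in a set $I(sD)$. Its image has at most $|G:D|^{2/3}$ elements. This is trivial if $G$ has no components, and it holds strictly otherwise, by Proposition~\ref{prop:semi}(2). By Proposition~\ref{prop:abstract}(1),
\[
|G:C_G(t)|=|t^G|\le|G:D|^{2/3}|D|^{2/3}|F|^{1/3}=|G|^{2/3}|F|^{1/3}.
\]
This rearranges to $|G:F|\le|C_G(t)|^3$. The inequality is strict when $G$ has a component. If $G$ has none and $t\in G$ is an involution, it is strict because $|t^G|<i(G)=i(D)$.
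\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The number of solutions is $i(T)$. If $G$ has no components, apply Proposition~\ref{prop:abstract}(2). In general, Propositions~\ref{prop:semi}(1) and~\ref{prop:abstract}(1) give
\[
i(T)\le|G:D|^{1-\beta}\,|D:F|^{2/3}\,|F|\le|G:F|^{1-\beta}|F|.\qedhere
\]
\end{proof}

If every irreducible representation of $G$ is realizable over $\mathbb R$, then $\Gamma_e(G)=i(G)$. This gives the following bound on the character degree sum.

\begin{corollary}
If every irreducible representation of $G$ is realizable over $\mathbb R$, then $\Gamma_e(G)\le|G|\,|G:F(G)|^{-\beta}$. Equality holds for all direct powers of $S_5$.
\end{corollary}

\appendix

\section{Data for small simple groups}\label{sec:data}

The orders, class numbers and character degrees below can be found in \cite{Atlas,CTbl}. The bounds on $\rho$ come from $\rho\le i(\Out(S))$, except for $L_3(4)$. There $\Out(S)$ is dihedral of order $12$. Its proper subgroups have order at most $6$, and the whole group gives $8^3/12^2<6$, so $\rho\le6$.

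\subsection{Groups satisfying $\rho\,\Gamma_e(S)^3<|S|^2$}
\[
\begin{array}{|c|r|r|c|}
\hline
S&|S|&\Gamma_e(S)&\rho\le\\ \hline
A_7&2520&126&2\\
L_3(3)&5616&234&2\\
U_3(3)&6048&252&2\\
L_3(4)&20160&406&6\\
U_4(2)\cong\mathrm{PSp}_4(3)&25920&576&2\\ \hline
\end{array}
\]

\subsection{Groups satisfying $\rho^2k(S)^3<|S|$}
\[
\begin{array}{|c|r|r|c||c|r|r|c|}
\hline
S&|S|&k(S)&\rho\le&S&|S|&k(S)&\rho\le\\ \hline
A_8\cong L_4(2)&20160&14&2&L_5(2)&9999360&27&2\\
L_3(8)&16482816&72&2&U_5(2)&13685760&47&2\\
U_3(4)&62400&22&2&\mathrm{PSp}_6(2)&1451520&30&1\\
U_3(8)&5515776&28&4&{}^2F_4(2)'&17971200&22&2\\
L_4(3)&6065280&29&4&M_{11}&7920&10&1\\
U_4(3)&3265920&20&8&M_{12}&95040&15&2\\
L_4(5)&7254000000&49&8&J_1&175560&15&1\\
\mathrm{PSp}_4(4)&979200&27&2&M_{22}&443520&12&2\\
\mathrm{PSp}_4(5)&4680000&34&2&J_2&604800&21&2\\
\mathrm{PSp}_4(7)&138297600&52&2&M_{23}&10200960&17&1\\ \hline
\end{array}
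\]

\end{document}
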